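\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\O}{\mathcal{O}}

\title{A short proof of the emergence of waves\\ on Kadanoff Sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of the emergence of waves on Kadanoff Sandpiles}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A local rule can create order that is much easier to see than to explain. In the
Kadanoff Sandpile Model, a stack of $N$ grains collapses, $p$ grains at a time,
until it is stable. Perrot and R\'emila proved that beyond the first
$\O(\log N)$ columns the resulting pile consists of identical waves, interrupted
by at most one plateau. Their proof combines the spectral analysis of a perturbed
linear system with an induction on avalanches. We give a short, self-contained
proof that needs neither. The waves come from one inequality on averages of
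integers, and a second plateau is excluded by asking which column of an interval
is the first to stop firing. The argument yields the explicit bound
$p^2\ln N+3p$ on the length of the irregular part.
\end{abstract}

\section{Introduction}

Sandpile models are discrete dynamical systems in which grains move between
nearby columns whenever the pile is too steep. They became widely known through
the work of Bak, Tang and Wiesenfeld on self-organized criticality \cite{btw}.
A basic question about such a model is the shape in which a tall stack of grains
comes to rest. For the Kadanoff model the answer is a theorem of Perrot and
R\'emila \cite{PR}, of which this paper gives an elementary proof.

\subsection{The Kadanoff Sandpile Model (KSPM)}

The model originates in \cite{kadanoff} and depends on an integer $p\ge1$. A pile
is a non-increasing, ultimately null sequence of integer heights $(h_i)_{i\in\N}$.
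When $h_i-h_{i+1}>p$, column $i$ may hand one grain to each of the columns
$i+1,\dots,i+p$. We record a pile by its \emph{slopes} $b_i=h_i-h_{i+1}$.

\begin{definition}
A \emph{configuration} of KSPM($p$) is an ultimately null sequence
$(b_i)_{i\in\N}$ of non-negative integers. A column $i$ with $b_i>p$ may be
\emph{fired}, which
\begin{itemize}
  \item subtracts $p+1$ from $b_i$,
  \item adds $p$ to $b_{i-1}$, if $i\ge1$,
  \item adds $1$ to $b_{i+p}$.
\end{itemize}
A \emph{fixed point} is a configuration whose slopes are all at most $p$.
\end{definition}

From any configuration, every maximal sequence of firings is finite, and all of
them end at the same fixed point \cite{gmp}. We write $\pi(N)$ for the fixed point
reached from $(N,0^\omega)$, a single stack of $N$ grains. Here $0^\omega$ is an
infinite run of zeros. Apart from the fact that $\pi(N)$ is well defined, our
proof assumes no earlier result.

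\subsection{Our result}

A \emph{wave} is the word $p\cdot\ldots\cdot2\cdot1$. We write $b_{[n,\infty[}$ for
$(b_n,b_{n+1},\dots)$, and $w^*$ for any finite number, possibly zero, of copies
of a word $w$. We prove the main theorem of \cite{PR}, with an explicit bound in
place of its $\O(\log N)$.

\begin{theorem}\label{theorem:main}
For all $p\ge1$ and $N\ge1$, there is an $n\le p^2\ln N+3p$ with
\[
  \pi(N)_{[n,\infty[}\in
  (p\cdot\ldots\cdot2\cdot1)^*\,0\,(p\cdot\ldots\cdot2\cdot1)^*\,0^\omega .
\]
\end{theorem}

We start, as in \cite{PR}, from the differences between the numbers of firings of
adjacent columns. Each is a rounded average of the $p$ previous ones
(Subsection~\ref{ss:dds}), and once $p$ consecutive differences are equal, only
waves and zeros can follow (Subsection~\ref{ss:wave}). These two observations are
due to Perrot and R\'emila, and we reprove them in a few lines. The simplification
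concerns the two other steps, which carry most of the weight in \cite{PR}.

\begin{itemize}
\item \emph{Equal differences occur within $\O(\log N)$ columns.} In \cite{PR} this
takes the spectrum of a projected companion matrix, the Enestr\"om--Kakeya
theorem, a bound on the accumulated rounding errors, and a second argument at
small scale. We show that the gap between the largest and smallest of $p$
consecutive differences contracts \emph{with no error term}, so that a single
inequality works at every scale (Subsection~\ref{ss:study}).

\item \emph{At most one zero lies among the waves.} In \cite{PR} this takes an
induction on $N$, results on avalanches from earlier papers, a bound on the length
of plateaus, and a bound on the column beyond which avalanches have no holes. We
keep $N$ fixed and examine the last firing of one column
(Subsection~\ref{ss:proof}).
\end{itemize}

\subsection{The context}

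The fixed points for $p=1$ were described by Goles and Kiwi \cite{gk}. Perrot and
R\'emila treated $p=2$ in \cite{PRtcs} and general $p$ in \cite{PRsnow,PR}. The
journal version \cite{PRejc} also combines linear algebra and combinatorics. They
later extended the analysis to more general decreasing rules, with linear algebra,
automata and the least action principle \cite{PRmfcs,PRdec}. Our step-by-step
comparison is with \cite{PR}; for \cite{PRejc,PRmfcs,PRdec} we rely on the
authors' summaries.

Both of our tools have classical ancestors. Following the maximum and minimum under
repeated averaging is a textbook way to prove the convergence of Markov chains
\cite[Chapter~IV]{ks}. In the present setting, \cite{PR} already shows that these
extremes are monotone, deduces a linear decrease of their gap, and remarks on a
geometric decrease for $p=2$. Selecting the vertex whose last firing comes first
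is a standard device in chip-firing games \cite{tardos}. It is closely related to
Dhar's forbidden subconfigurations \cite{dhar} and to the least action principle
\cite{flp}.

\section{Analysis}

Fix $p$, $N$, and one sequence of firings leading from $(N,0^\omega)$ to $\pi(N)$.
From now on $b=\pi(N)$, so that $0\le b_i\le p$ for all $i$.

\subsection{The averaging relation inside a fixed point}\label{ss:dds}

The \emph{shot vector} $(a_i)$ counts the firings of each column, with $a_i=0$ for
$i<0$. It is ultimately null. Grains only move to the right, so each grain leaves
a given column at most once, and therefore $0\le a_i\le N/p$.

For $i\ge1$ the slope at $i$ is initially $0$, hence
$b_i=a_{i-p}-(p+1)\,a_i+p\,a_{i+1}$. In terms of the integers $d_i=a_i-a_{i+1}$,
this reads
\begin{equation}\label{eq:div}
  d_{i-p}+\dots+d_{i-1}=p\,d_i+b_i,\qquad 0\le b_i\le p\qquad(i\ge1).
\end{equation}
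We call $D_i=(d_{i-p},\dots,d_{i-1})$ the \emph{window} at $i\ge1$, and say that it
is \emph{uniform} if its entries are all equal. The next window $D_{i+1}$ is
obtained by dropping the first entry and appending $d_i$. By \eqref{eq:div},
\begin{equation}\label{eq:mean}
  \operatorname{mean}(D_i)-1\le d_i\le\operatorname{mean}(D_i).
\end{equation}

\subsection{Convergence to a uniform window}\label{ss:study}

\begin{proposition}\label{prop:uniform}
The window $D_m$ is uniform for some $m$ with $1\le m\le p^2\ln N+p+1$.
\end{proposition}

\begin{proof}
For $p=1$ every window is uniform, so let $p\ge2$. Put $r_i=\max D_i-\min D_i$.
Since $|d_j|\le N/p$ for all $j$, we have $r_1\le N$.

If $D_j$ is not uniform, its mean exceeds its minimum, so $d_j>\min D_j-1$ by
\eqref{eq:mean}. As $d_j$ is an integer, $\min D_j\le d_j\le\max D_j$. Thus, from
a non-uniform window to the next window, the minimum cannot decrease and the
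maximum cannot increase.

Suppose that none of $D_i,\dots,D_{i+p-1}$ is uniform, and set
\[
  \alpha=\min D_{i+p},\qquad \beta=\max D_i .
\]
Each of these $p$ windows has some entry at most $\alpha$ and all entries at most
$\beta$, so its mean is at most $(\alpha+(p-1)\beta)/p$. By \eqref{eq:mean}, the
same bound holds for $d_i,\dots,d_{i+p-1}$, which are the entries of $D_{i+p}$.
Subtracting $\alpha$, and then using $\alpha\ge\min D_i$, we get
\[
  r_{i+p}\le\Big(1-\frac1p\Big)(\beta-\alpha)\le\Big(1-\frac1p\Big)\,r_i .
\]

Take $k=\lfloor p\ln N\rfloor+1$. Either one of $D_1,\dots,D_{kp}$ is uniform, or
the integer $r_{kp+1}$ is at most $(1-1/p)^kN\le e^{-k/p}N<1$, and $D_{kp+1}$ is
uniform. \qed
\end{proof}

For example, for $p=4$ and $N=2000$ the windows $D_4,D_8,D_{12},D_{16},D_{20}$ are
\[
  (380,-24,-31,-38),\ \ (71,-6,-2,6),\ \ (17,3,5,7),\ \ (7,5,6,6),\ \ (5,5,5,5),
\]
and the waves of $\pi(2000)$, which is listed in \cite{PR}, begin at column $20$.

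\subsection{Emergence of waves and zeros}\label{ss:wave}

The first assertion below, with its argument, is Lemma~3 of \cite{PR}.

\begin{lemma}\label{lemma:wave}
If $D_m$ is uniform, then $b_{[m,\infty[}$ is a concatenation of \emph{blocks},
each of which is a single $0$ or a wave. Moreover, if one of these waves starts at
column $w$, then every column $j$ with $m\le j<w$ has been fired.
\end{lemma}

\begin{proof}
Let $D_i=(c,\dots,c)$. Then \eqref{eq:div} gives $b_i=p\,(c-d_i)$, which leaves two
cases.
\begin{itemize}
\item $d_i=c$ and $b_i=0$. Then $D_{i+1}$ is uniform.
\item $d_i=c-1$ and $b_i=p$. For $k=1,\dots,p-1$ in turn, the window $D_{i+k}$
consists of $p-k$ entries $c$ followed by $k$ entries $c-1$. Its sum
$p\,(c-1)+(p-k)$ is not a multiple of $p$, so \eqref{eq:div} forces $d_{i+k}=c-1$
and $b_{i+k}=p-k$. Hence a wave starts at $i$, and $D_{i+p}$ is uniform.
\end{itemize}
Repeating this from $i=m$ proves the first assertion. It also shows that
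$(d_j)_{j\ge m}$ is non-increasing, and that $d_{w-1}>d_w$ when a wave starts at
$w$. Being ultimately null, $(d_j)_{j\ge m}$ is non-negative. For $m\le j<w$ we
conclude that $a_j\ge d_j>d_w\ge0$. \qed
\end{proof}

\subsection{Last firings to complete the proof}\label{ss:proof}

\begin{proof}[of Theorem~\ref{theorem:main}]
Take $m$ from Proposition~\ref{prop:uniform}, and cut $b_{[m,\infty[}$ into blocks
by Lemma~\ref{lemma:wave}. Let $n$ be the first column with $n\ge m+p$ at which a
block starts. Blocks have length at most $p$, so
\[
  n\le m+2p-1\le p^2\ln N+3p .
\]
There are finitely many waves, so it suffices to show that at most one zero of
$b_{[n,\infty[}$ has a wave somewhere to its right. (If none has, the $0$ of the
statement is the first of the trailing zeros.)

Suppose instead that $b_u=b_v=0$, where $n\le u<v$ and a wave starts to the right
of $v$. By Lemma~\ref{lemma:wave}, all the columns of
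\[
  I=\{u-p+1,\dots,v\}
\]
have been fired. Let $j\in I$ be the column whose \emph{last} firing comes
\emph{first}. Just after that firing the slope at $j$ is non-negative, and it
never decreases again. Every other column of $I$ is still to be fired. So the
slope at $j$ later gains $p$ if $j+1\in I$, that is if $j<v$, and it gains $1$ if
$j-p\in I$, that is if $j>u$. Every position of $j$ is now impossible.
\begin{itemize}
\item If $j=v$, then $b_v\ge1$, whereas $b_v=0$.
\item If $u<j<v$, then $b_j\ge p+1$, whereas $b$ is a fixed point.
\item If $j\le u$, then $b_j=p$. Since $j\ge m$, a wave starts at $j$. It covers
column $u$ because $u\le j+p-1$, whereas $b_u=0$. \qed
\end{itemize}
\end{proof}

\section{Concluding discussion}

In \cite{PR} the rounding in \eqref{eq:mean} is a perturbation whose accumulated
effect must be bounded. Here it costs nothing. Rounding down can only help the
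maximum to fall, and integrality prevents it from lowering the minimum of a
non-uniform window. This is why large and small scales need no separate treatment.

The proof uses very little about the initial stack. Start from any configuration
whose $N\ge1$ grains lie on columns $0,\dots,L-1$. We still have $0\le a_i\le N/p$,
and \eqref{eq:div} holds for $i\ge L$. Beginning at $D_L$ instead of $D_1$, the
same proof gives the shape of Theorem~\ref{theorem:main} from a column
$n\le L-1+p^2\ln N+3p$. This covers the case of $p$ equal stacks, for which the
appearance of waves is reported as an observation at the end of \cite{PR}.

Like its predecessor, the proof does not describe the first $n$ columns.
Appendix~\ref{a:lower}, on which nothing above depends, shows that for $p\ge2$
their number cannot be reduced below the order of $\log N$.

\appendix

\section{The irregular part has length in $\Omega(\log N)$}\label{a:lower}

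\begin{lemma}
Fix $p\ge2$. If $\pi(N)_{[n,\infty[}$ is a concatenation of zeros and waves, then
$n$ is in $\Omega(\log N)$.
\end{lemma}

\begin{proof}
The polynomial $W(x)=p+(p-1)x+\dots+x^{p-1}$ is monic with constant term $p>1$, so
it has a complex root $\zeta$ of modulus $\rho>1$. Note that
\[
  (x-1)^2\,W(x)=p-(p+1)x+x^{p+1}.
\]
Give a configuration $\sigma$ the weight $\sum_i\sigma_i\zeta^i$. By this identity,
firing a column $i\ge1$ preserves the weight, and firing column $0$ lowers it by
$p/\zeta$. The weight of $b=\pi(N)$ is therefore $N-p\,a_0/\zeta$. A wave starting
at column $i$ contributes $\zeta^iW(\zeta)=0$ to it. Since $p\,a_0\le N$,
\[
  N\Big(1-\frac1\rho\Big)\le\Big|N-\frac{p\,a_0}{\zeta}\Big|
  =\Big|\sum_{i<n}b_i\zeta^i\Big|\le\frac{p\,\rho^n}{\rho-1}.
\]
Hence $n\ge\log_\rho N-C$, where $\rho$ and $C$ depend only on $p$. \qed
\end{proof}

\end{document}
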